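# Infinitely many r-primitive graphs for every r ≥ 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is *r-primitive* if it is uniquely $K_r$-saturated and has no dominating vertex. Hartke and Stolee constructed two infinite families of such graphs, each with at most one member for any given $r$. It was conjectured that there are only finitely many $r$-primitive graphs for each $r$. We disprove this for every $r\ge5$. For $r\ge6$, we show that $r$-primitive graphs exist in every order $n\ge Cr^2$, and that their number grows superexponentially in $n$.

## 1. Introduction

A graph $G$ with at least $r$ vertices is *uniquely $K_r$-saturated* if it contains no $K_r$ and, for every non-edge $e$, the graph $G+e$ contains exactly one $K_r$. It is *$r$-primitive* if it also has no dominating vertex.

**Previous results.** The 3-primitive graphs are the Moore graphs of diameter two [3], of which there are finitely many [9]. Collins and Kay found that $\overline{C_{2r-1}}$ is $r$-primitive (see [8]). Hartke and Stolee [8] found a number of sporadic examples by computer. Their main theorems state that, for $t\ge2$, the complements of the following circulants are $r$-primitive:

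- $\mathrm{Cay}(\mathbb Z_{4t^2+1},\{1,2t\})$, with $r=2t^2-t+1$;
- $\mathrm{Cay}(\mathbb Z_{9t^2-3t+1},\{1,3t-1,3t\})$, with $r=3t^2-2t+1$.

In each of these three families, $r$ determines the graph. Hartke and Stolee call the following the major open question in the area. It is attributed to Cooper in [7].

**Conjecture.** For each $r\ge3$ there are only finitely many $r$-primitive graphs.

Gyárfás, Hartke and Viss [7] showed that the analogue for $k$-uniform hypergraphs fails when $4\le k<r\le 2k-3$. For graphs, Li, Zhang and Xu [10] recently classified the uniquely $K_4$-saturated graphs of order $n$ with maximum degree at least $n-5$. To my knowledge, the conjecture has remained open for every $r\ge4$, and the three families above are the only known infinite families.

**New result.**

**Theorem 1.** For every $r\ge5$ there are infinitely many $r$-primitive graphs. More precisely:

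1. There is an absolute constant $C$ such that, for all $r\ge6$ and all $n\ge Cr^2$, there is an $r$-primitive graph on $n$ vertices.
2. For fixed $r\ge6$ and all sufficiently large $n$, there are at least $2^{n^{1.04}}$ pairwise non-isomorphic $r$-primitive graphs on $n$ vertices.
3. For every sufficiently large odd $a$, there is a 5-primitive graph on $3\cdot7^{2a-1}$ vertices.

The conjecture is thus decided for every $r$ except $r=4$, which we do not settle.

The construction places a *book*, the join of $K_{r-2}$ with an independent set, on each line of a subset of an affine plane. Books are the extremal graphs of Erdős, Hajnal and Moon [6]. Placing random graphs on the lines of a geometry is a known device in Ramsey theory, used for example by Brown and Rödl [2] and by Dudek and Rödl [5].

Parts 1 and 2 use only the first moment method and the Lovász Local Lemma. Part 3 uses Weil's character sum bound and a matching theorem of Delcourt and Postle [4].

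## 2. Books on lines

Let $V\subseteq\mathbb F_q^2$ be non-collinear. A *line of $V$* is an intersection of $V$ with an affine line, provided it has at least two points. Assume that every line of $V$ has at least $r$ points.

For each line $L$ of $V$, choose a *spine* $\sigma(L)\subseteq L$ of size $r-2$. Define a graph $G_\sigma$ on $V$ by joining two points if at least one of them is in the spine of the line through them. Call a set of vertices *dense* if it spans at most one non-edge.

**Lemma 2.** If every dense $r$-set is collinear, then $G_\sigma$ is $r$-primitive.

*Proof.* An $r$-subset of a line $L$ has at least two points outside $\sigma(L)$, and such points are pairwise non-adjacent. So the dense $r$-sets are exactly the sets $\sigma(L)\cup\{x,y\}$ with distinct $x,y\in L\setminus\sigma(L)$. None is a clique, so $G_\sigma$ is $K_r$-free.

If $xy$ is a non-edge, the copies of $K_r$ in $G_\sigma+xy$ are the dense $r$-sets containing $x$ and $y$. There is exactly one, given by the line through $x$ and $y$.

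Finally, suppose $v$ is a dominating vertex. Take a line $L$ missing $v$ and a point $x\in L\setminus\sigma(L)$. Then $\sigma(L)\cup\{x,v\}$ is a $K_r$, a contradiction. ∎

## 3. The case r ≥ 6

Let $q$ be a prime with $n\le q^2/2$. Put $t=\lceil n/q\rceil-2$, and assume $t\ge r$. Since $q<n-tq\le2q$, we can form an $n$-set $V$ from $t$ whole vertical lines and at least $q/2$ points on each of two further vertical lines. Every line of $V$ then has at least $t$ points.

Choose the spines uniformly and independently. Let $\rho$ satisfy $4r/t\le\rho\le1$. For $X\subseteq\mathbb F_q^2$ put
$$f(X)=\sum_L\bigl(|L\cap X|-1\bigr),$$
where $L$ ranges over the lines *spanned* by $X$, that is, those containing at least two points of $X$.

There are at most $2f(X)$ pairs $(x,L)$ with $L$ spanned by $X$ and $x\in X\cap L$. If $X\subseteq V$ is dense, at least $f(X)-1$ of these pairs satisfy $x\in\sigma(L)$. Any $j$ specified pairs do so with probability at most $(r/t)^j$. Hence
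$$\Pr(X\text{ is dense})\le4^{f(X)}(r/t)^{f(X)-1}\le4\rho^{f(X)-1}.\tag{1}$$

Let $|X|=s$, and let $\ell=\ell(X)$ be the largest number of collinear points of $X$. Then
$$f(X)\ge\ell-1+\ell(s-\ell)\qquad\text{and}\qquad f(X)\ge s(s-1)/\ell.\tag{2}$$
For the first bound, take a line $L_0$ containing $\ell$ points of $X$. It contributes $\ell-1$. For each point of $X\cap L_0$, the other lines through that point contribute $s-\ell$ in total. The second bound follows from $\sum_L|L\cap X|(|L\cap X|-1)=s(s-1)$.

The number of $s$-sets in $\mathbb F_q^2$ with a given value of $\ell$ is at most
$$2q^2\binom q\ell q^{2(s-\ell)}.\tag{3}$$

### 3.1 Fixed r

**Lemma 3.** Fix $r\ge6$. If $q\to\infty$ and $(q\rho)^{11}=o(q)$, then $G_\sigma$ is $r$-primitive with probability at least $\exp(-o(q^2))$.

*Proof.* A non-collinear dense $r$-set contains a non-collinear dense 6-set. By Lemma 2, it suffices to avoid the events $B_X$ that $X$ is dense, where $X$ ranges over the non-collinear 6-subsets of $V$.

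For $s=6$ and $\ell=2,3,4,5$, inequality (2) gives $f(X)\ge15,11,11,9$ respectively. In each case $f(X)\ge14-\ell$. So by (1),
$$\Pr(B_X)\le w(X):=4\rho^{13-\ell(X)}.$$
By (3), and since $q\rho\ge1$, the total weight of all non-collinear 6-sets in the plane is
$$W=O\Big(\sum_{\ell=2}^5q^{14-\ell}\rho^{13-\ell}\Big)=O\big(q(q\rho)^{11}\big)=o(q^2).$$

The affine group preserves $w$ and is transitive on lines, and a 6-set spans at most 15 lines. So the sets spanning any given line have total weight at most $15W/q^2=o(1)$.

The event $B_X$ depends only on the spines of the lines spanned by $X$. The events sharing a spine with it therefore have total weight $o(1)$. Thus, for large $q$,
$$\Pr(B_X)\le2w(X)\prod_{X'}(1-2w(X')),$$
where the product is over those events. By the general Local Lemma [1, Lemma 5.1.1], no $B_X$ occurs with probability at least $\prod_X(1-2w(X))\ge e^{-4W}$. ∎

**Proof of Theorem 1(2).** Choose a prime $q\in[n^{0.52},2n^{0.52}]$ and put $\rho=4r/t$. Then $q\rho=O(n^{0.04})$, so $(q\rho)^{11}=O(n^{0.44})=o(q)$.

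Each of the $q^2$ non-vertical lines has at least 6 possible spines. By Lemma 3, at least $6^{q^2}e^{-o(q^2)}$ choices of $\sigma$ give $r$-primitive graphs. Different choices give different graphs on $V$, because $\sigma(L)$ is the set of dominating vertices of $G_\sigma[L]$. Since $n!=e^{o(q^2)}$, there are at least $2^{q^2}\ge2^{n^{1.04}}$ isomorphism classes. ∎

### 3.2 A bound uniform in r

**Proof of Theorem 1(1).** Let $n\ge Cr^2$ with $C$ large, and choose a prime $q\in[2\sqrt n,4\sqrt n]$. Then $t\ge q/16-2\ge q/20\ge r$. We may therefore take $\rho=80r/q\le40/\sqrt C$, and we may assume $\rho\le e^{-162}$.

Let $r_0$ be a sufficiently large absolute constant. For each of the finitely many $r$ with $6\le r<r_0$, Lemma 3 applies once $C$ is large enough.

Now let $r\ge r_0$, so that $q=80r/\rho\le\rho^{-\sqrt r/8}$. We bound the expected number of non-collinear dense $r$-sets.

There are at most $q^{2r}\le\rho^{-r\sqrt r/4}$ sets with $\ell\le\sqrt r$. By (2), each has $f-1\ge r\sqrt r/2$. By (1), together they contribute at most $4\rho^{r\sqrt r/4}$.

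For $\sqrt r<\ell\le r-1$ we use
$$\binom q\ell\rho^\ell\le\frac{(80r)^\ell}{\ell!}\le e^{80r},\qquad q^2\rho^\ell\le\rho^{3\ell/4},\qquad\ell(r-\ell)\ge r-1.$$
By (1)–(3), the contribution for this $\ell$ is at most
$$8q^2\rho^{-2}\binom q\ell\rho^\ell\,(q^2\rho^\ell)^{r-\ell}\le8e^{80r}\rho^{3(r-1)/4-\sqrt r/4-2}\le8e^{80r}\rho^{r/2}\le8e^{-r}.$$

The total expectation is less than 1. So some choice of spines satisfies the hypothesis of Lemma 2. ∎

## 4. The case r = 5

For $r=5$ we choose the spines in a more structured way, so that every $K_4$ is collinear. This suffices. A dense 5-set is the union of two copies of $K_4$ sharing three points, so it is then collinear, and Lemma 2 applies.

We use the following theorem.

**Theorem 4** (Delcourt and Postle [4, Theorem 1.16], with both size bounds equal to 4 and $\beta=1/2$). There are $\alpha>0$ and $D_0$ such that the following holds for $D\ge D_0$. Let $H$ be a hypergraph on $\mathcal A\sqcup\mathcal B$ whose edges have size at most 4 and contain exactly one vertex of $\mathcal A$. Let a family of matchings of sizes 2, 3 and 4, called *conflicts*, be given. Suppose that:

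- **(D1)** Vertices of $\mathcal A$ have degree at least $(1+D^{-\alpha})D$, vertices of $\mathcal B$ have degree at most $D$, and any two vertices lie in at most $D^{1/2}$ edges.
- **(D2)** For $2\le h\le4$, each edge lies in at most $\alpha D^{h-1}\log D$ conflicts of size $h$.
- **(D3)** For $2\le j<h\le4$, any $j$ edges lie in at most $D^{h-j-1/2}$ conflicts of size $h$.
- **(D4)** For each edge $e$ and vertex $v\notin e$, at most $D^{1/2}$ edges containing $v$ form a conflict of size 2 with $e$.
- **(D5)** For distinct edges $e,e'$, at most $D^{1/2}$ edges form conflicts of size 2 with both.

Then $H$ has a matching that covers $\mathcal A$ and contains no conflict.

Throughout this section, $q=7^a$ with $a$ odd and large, $F=\mathbb F_q$, and $U=\mathbb F_7$. Implied constants are absolute. A *class* is an additive coset of $U$ in $F$, and we fix a representative of each class. *Column $x$* is the set $\{x\}\times F$.

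For points $P_i,P_j,P_k$ with distinct abscissas $x_i,x_j,x_k$, write $s_{ij}$ for the slope of $P_iP_j$. Then
$$(s_{ik}-s_{ij})(x_k-x_i)=(s_{jk}-s_{ij})(x_k-x_j),\tag{4}$$
since both sides equal the height of $P_k$ above the line $P_iP_j$.

### 4.1 Options and selections

There are 49 linear forms $\lambda_1x_1+\lambda_2x_2+\lambda_3x_3$ with $\lambda_i\in U$ and $\sum\lambda_i=1$. Call $(x_1,x_2,x_3)\in F^3$ *good* if $x_1,x_2,x_3$ are nonzero squares and the other 46 forms take non-square values. The entries of a good triple are distinct, since $2x_i-x_j$ is a non-square for $i\ne j$.

The number of good triples is
$$N=(2^{-49}+o(1))q^3.$$
To see this, let $\chi$ be the quadratic character. Apart from $O(q^2)$ triples, the indicator of goodness is a product of 49 factors $(1\pm\chi(\text{form}))/2$. Expand this product. In a non-constant term, choose a variable that occurs and fix the other two. The forms are pairwise non-proportional, so for all but $O(q)$ choices we obtain a non-constant squarefree polynomial $g$ in the chosen variable. Weil's bound [11, Theorem 5.41] gives $|\sum_z\chi(g(z))|\le(\deg g-1)\sqrt q$. So each non-constant term sums to $O(q^{5/2})$.

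Multiplication by a nonzero square preserves goodness. Hence each nonzero square occurs in exactly $6N/(q-1)$ good triples.

An *option* is a tuple $o=(M;x_1,x_2,x_3;y_1,y_2,y_3)$, where $M$ is a class, $(x_1,x_2,x_3)$ is good and $y_i\in F$, subject to one further condition. With indices modulo 3, put
$$Y_i=\{y_i+c(x_{i+1}-x_{i+2}):c=0,1,2\},$$
and call the points of $\{x_i\}\times Y_i$ *marked*. We require that no two marked points in different columns determine a slope in $M$. For given $M$ and $x_1,x_2,x_3$, this excludes $O(q^2)$ choices of $(y_1,y_2,y_3)$. So each class has $(1-o(1))Nq^3$ options.

Two options are *compatible* if their classes differ and they have no common column. A *selection* consists of pairwise compatible options, one for each class.

Given a selection, let $V$ be the union of its $3q/7$ columns, so that $|V|=3\cdot7^{2a-1}$. Define the spines as follows.

- The spine of a column consists of its three marked points.
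- The spine of a line of slope $m$ consists of its three points in the columns of the option with class $m+U$.

Write $M(x)$ for the class of the option containing column $x$. Points in different columns $x,x'$ are then adjacent exactly when their slope lies in $M(x)\cup M(x')$.

### 4.2 Conflicts

Compatible options $o,o'$ form a *pair conflict* if, possibly after interchanging them, one of the equations
$$\delta(x'_l-x_i)=u(x_j-x_k),\tag{R1}$$
$$\delta(x_j-x_k)=u(x'_l-x_i),\tag{R2}$$
$$\eta'-\eta=m(x'_l-x_i)\tag{R3}$$
holds for some indices with $j\ne k$ and some $\delta\in M'-M$, $u\in U^*$, $m\in M$, $\eta\in Y_i$, $\eta'\in Y'_l$.

A *quadrangle* is a set of four points of $F^2$, no three collinear, such that at most one of its six sides is vertical. A *labelled column* is a pair $(x,M)$ with $x\in F$ and $M$ a class. Each option has three labelled columns.

Consider a set of $h$ labelled columns with distinct abscissas and distinct classes. It is *dangerous* if there is a quadrangle whose non-vertical sides can each be assigned a member of the set, called the side's *head*, so that:

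- the head of a side contains an end of that side;
- the slope of a side lies in the class of its head;
- each of the $h$ members is a head.

A *quadrangle conflict* is a set of pairwise compatible options from which a dangerous set can be obtained by taking one labelled column from each.

**Lemma 5.** If a selection contains no pair conflict and no quadrangle conflict, then every $K_4$ in its graph is collinear.

*Proof.* We first establish three facts.

**(a)** *Two marked points in one column have no common neighbour outside that column.*

Let the column be $x_i$. Suppose a common neighbour lies in column $x$, and let $s\ne s'$ be the slopes of the two edges. Then
$$(s-s')(x-x_i)=u(x_{i+1}-x_{i+2})$$
for some $u\in U^*$. If $s$ and $s'$ lie in the same class, goodness makes $x$ a non-square, which is impossible. Otherwise one lies in $M(x_i)$ and the other in $M(x)\ne M(x_i)$, and (R1) holds.

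**(b)** *Marked points in different columns are non-adjacent.*

Within one option this holds by definition. Between two options, adjacency would give (R3).

**(c)** *Let $P,P'$ be adjacent points in different columns $x_i,x_j$ of one option. Every common neighbour outside these two columns lies on the line $PP'$.*

Let $M$ be the class of the option and $m\in M$ the slope of $PP'$. Suppose $Z$, in column $x$, is a counterexample. Let $s,s'$ be the slopes of $PZ,P'Z$. Then $s,s',m$ are distinct, and (4) gives
$$(s-s')(x-x_i)=(s'-m)(x_i-x_j).$$
If $s,s'\in M$, then $x=x_i+u(x_i-x_j)$ with $u\in U\setminus\{0,-1\}$. So $x$ is a non-square, which is impossible. By symmetry we may therefore assume $s\in M(x)\ne M$. If $s'\in M$, then (R1) holds. If $s'\in M(x)$, then (R2) holds.

Now let $K$ be a non-collinear $K_4$. Three points of $K$ in one column would include two marked points, contrary to (a). Two vertical sides in different columns would each contain a marked point, contrary to (b). So $K$ has at most one vertical side.

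Suppose $P,P'\in K$ lie in different columns of one option. If the other two points lie outside these columns, then $K$ is collinear by (c). So we may assume that a third point $Z$ lies in the column of $P$. The fourth point then lies outside both columns. By (c) it lies on both $PP'$ and $ZP'$, so it equals $P'$, a contradiction.

Thus distinct columns meeting $K$ have distinct classes. Three points of $K$ on a non-vertical line would include two spine points, which belong to one option. So no three points of $K$ are collinear, and $K$ is a quadrangle. Assign each non-vertical side to the column of an end whose class contains its slope. This gives a quadrangle conflict, a contradiction. ∎

### 4.3 Counting dangerous sets

**Lemma 6.** Every dangerous set has size $h\in\{3,4\}$. A labelled column lies in $O(q^{h-1})$ dangerous $h$-sets. For $2\le j<h$, any $j$ labelled columns lie in $O(q^{h-j-1})$ dangerous $h$-sets.

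*Proof.* Let $P_1,\dots,P_4$ be a witnessing quadrangle. Each non-vertical slope is the representative of its head's class plus an *offset* in $U$. The *pattern* records which side, if any, is vertical, which end of each other side lies in its head, and the offsets. There are $O(1)$ patterns.

We claim that $h\in\{3,4\}$, and that the pattern and the classes of all heads but one leave at most three possibilities for the last class. We repeatedly use the fact that sides with a common end have different slopes.

*Case 1: no side is vertical.* Of any two of the four columns, at least one is a head, so $h\ge3$. Number the points so that the last head contains $P_4$. Multiplying three instances of (4) gives
$$\prod_{i=1}^3(s_{i4}-s_{i,i+1})=\prod_{i=1}^3(s_{i4}-s_{i,i-1}),\tag{5}$$
where $i\pm1$ is taken modulo 3 in $\{1,2,3\}$.

Let $I\ne\emptyset$ be the set of $i$ for which the side $P_iP_4$ has the last head. For $i\in I$, write $s_{i4}=\mu+u_i$, where $\mu$ is the unknown representative. The offsets $u_i$ are distinct. All other slopes are fixed, and the factors with $i\notin I$ are nonzero constants.

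Suppose (5) holds identically in $\mu$. Comparing roots, for each $i\in I$ there is $k\in I$ with
$$s_{i,i+1}-u_i=s_{k,k-1}-u_k.$$
We have $k\ne i$ because $s_{i,i+1}\ne s_{i,i-1}$. We have $k\ne i+1$ because the offsets are distinct. So $k=i-1$.

It follows that $I=\{1,2,3\}$ and that $s_{12},s_{23},s_{31}$ lie in one class. These three sides then have the same head. This is impossible, since no vertex of a triangle lies on all three sides. Hence (5) has at most three solutions $\mu$.

*Case 2: $P_3P_4$ is vertical.* Now $h\le3$. We may assume that the head of $P_1P_2$ contains $P_1$. Let its representative be $\mu_1$. The side $P_2P_3$ has a different head, so $h\ge2$.

For $k=3,4$, put $A_k=s_{1k}-s_{12}$ and $B_k=s_{2k}-s_{12}$. By (4),
$$\Phi:=A_4B_3-A_3B_4=0.$$
For a fixed pattern, $\Phi$ is a polynomial over $U$, of degree at most 2, in the differences of the heads' representatives.

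This polynomial is nonzero. Indeed, $B_3$ and $B_4$ are distinct polynomials of degree one in which $\mu_1$ has coefficient $-1$, so they are coprime. If $\Phi$ were zero, $B_3$ would divide $A_3$. But $A_3$ is either a nonzero constant or a polynomial of degree one in which $\mu_1$ has coefficient $-1$. So $A_3=B_3$, giving $s_{13}=s_{23}$, a contradiction.

The difference of the representatives of two distinct classes lies outside $U$. Since $a$ is odd, it has degree at least 3 over $U$. It is therefore not a root of any nonzero polynomial over $U$ of degree at most 2. This excludes $h=2$. When $h=3$, it also shows that fixing any two representatives leaves $\Phi$ a nonzero polynomial in the third. The claim follows.

Finally, once all slopes are known, (4) determines every abscissa of the quadrangle from any two distinct ones, because $s_{ik}\ne s_{jk}$.

Given $j\ge2$ labelled columns, there are $O(q^{h-j-1})$ choices for the pattern and the remaining classes, and the abscissas are then determined. Given one labelled column, there are $O(q^{h-2})$ choices for the pattern and the remaining classes, and at most $q$ choices for a second abscissa. ∎

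### 4.4 Counting pair conflicts

Associate with each option the following $O(1)$ *keys*, of four separate types:

1. $(M,x_i)$;
2. $(\kappa,\,m-\kappa x_i)$, where $\kappa=u/(x_j-x_k)$;
3. $(m,\,\eta-mx_i)$;
4. $(x_i,\eta)$.

Here the indices range over $\{1,2,3\}$ with $j\ne k$, and $m\in M$, $u\in U^*$, $\eta\in Y_i$.

**Lemma 7.**

1. Each option $o$ is in pair conflict with $O(q^6)$ options.
2. Of these, $O(q^5)$ have any specified class or column not belonging to $o$.
3. If two options have no common key, then $O(q^5)$ options are in pair conflict with both.

*Proof.* Regard a variable option as a point $(\mu,\xi_1,\xi_2,\xi_3,\zeta_1,\zeta_2,\zeta_3)\in F^7$, where $\mu$ is the representative of its class. If it is in pair conflict with $o$, then it is a zero of one of the following $O(1)$ *test polynomials* of $o$:
$$\begin{aligned}
T_1&=(\mu-m)(\xi_l-x_i)-u(x_j-x_k),&T_2&=(\mu-m)(\xi_l-x_i)-u(\xi_j-\xi_k),\\
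T_3&=(\mu-m)(x_j-x_k)-u(\xi_l-x_i),&T_4&=(\mu-m)(\xi_j-\xi_k)-u(\xi_l-x_i),\\
T_5&=\theta-\eta-m(\xi_l-x_i),&T_6&=\theta-\eta-(\mu+v)(\xi_l-x_i).
\end{aligned}$$
Here $v\in U$ and $\theta=\zeta_l+c(\xi_{l+1}-\xi_{l+2})$ with $c\in\{0,1,2\}$. Changing the sign of $u$ if necessary, we take $j<k$.

Each of $T_1,\dots,T_4$ has the form $(\mu-m)f-ug$, where $f$ and $g$ are linearly independent polynomials of degree at most one in the $\xi$'s. In particular, $f$ and $g$ are coprime. Both $T_5$ and $T_6$ are monic of degree one in $\zeta_l$. So all test polynomials are irreducible. Each has $O(q^6)$ zeros, which proves part 1.

The same description shows that a test polynomial stays nonzero when $\mu$ is fixed. It also stays nonzero when one of the $\xi$'s is given a value outside $\{x_1,x_2,x_3\}$, because $f$ then stays nonzero. This proves part 2.

For part 3, we check that a test polynomial, known up to a scalar, determines a key of its option. The six forms can be told apart by their monomials. Only $T_5$ and $T_6$ involve a $\zeta$, and only $T_3$ and $T_5$ have degree one. Only $T_4$ has two quadratic monomials. Finally, $T_1$ involves one of the $\xi$'s, whereas $T_2$ involves at least two. The keys are recovered as follows.

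- Scale $T_1$ or $T_2$ so that $\mu\xi_l$ has coefficient 1. The coefficient of $\mu$ is $-x_i$, and that of $\xi_l$ lies in $-M$. This gives a key of type 1.
- Scale $T_4$ so that $\mu\xi_j$ has coefficient 1. The coefficient of $\xi_j$ lies in $-M$, the coefficients of $\xi_1,\xi_2,\xi_3$ sum to $-u$, and the constant term is $ux_i$. This also gives a key of type 1.
- $T_3$ is proportional to $\mu-\kappa\xi_l-(m-\kappa x_i)$, which gives a key of type 2.
- Scale $T_5$ or $T_6$ so that $\zeta_l$ has coefficient 1. The coefficients of $\xi_l$ and $\mu$ and the constant term give a key of type 3 or 4, respectively.

So two options without a common key have no proportional test polynomials. Two non-proportional irreducible polynomials of degree at most 2 in seven variables define a variety of dimension at most 5 and bounded degree. Such a variety has $O(q^5)$ points over $F$. ∎

### 4.5 Finding a selection

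We first choose a subfamily of options in which no two share a key.

A key of type 1 or 3 belongs to options of only one class, and to $O(q^5)$ of them. A key of type 2 or 4 belongs to $O(q^4)$ options of each class. Indeed, up to $O(1)$ choices, a key of type 2 determines $x_j-x_k$ and $x_i$ once the class is given. A key of type 4 determines $x_i$, and determines $y_i$ in terms of the triple.

Let $d=\lfloor\varepsilon q\rfloor$, where $\varepsilon>0$ is a small constant. For each class in turn, choose $d$ options successively. Choose each one uniformly among the options of that class sharing no key with any earlier choice. At any step, the number of excluded options is
$$O(dq^5+qd\cdot q^4)=O(\varepsilon q^6).$$
Fix $\varepsilon$ so small that, for large $q$, at least $0.99Nq^3$ options are always available.

Let $S$ be any fixed set of options, and let $S_M$ be its part in class $M$. At a step for class $M$, the conditional probability of choosing from $S$ is at most $|S_M|/(0.99Nq^3)$. So the number of chosen options in $S$ is stochastically dominated by a sum of independent Bernoulli variables with total mean at most
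$$\frac{d|S|}{0.99Nq^3}=O(|S|q^{-5}).$$
When $S$ is the set of options containing a given column, we have $|S|\le\frac q7\cdot\frac{6N}{q-1}\cdot q^3$. The mean is then less than $0.87d$.

Apply Chernoff's inequality and a union bound over polynomially many sets $S$. With probability $1-o(1)$, both of the following hold.

- Each column belongs to at most $D:=\lfloor0.9d\rfloor$ chosen options.
- There are $O(|S|q^{-5}+\log^2q)$ chosen options in each set $S$ counted in Lemma 7. The same holds for each set of options with two specified columns, or with a specified class and column. These last sets have size $O(q^5)$.

Fix such an outcome. Let $\mathcal A$ be the set of classes and $\mathcal B$ the set of nonzero squares. Regard each chosen option as the edge $\{M,x_1,x_2,x_3\}$. Take as conflicts the pair conflicts and quadrangle conflicts among the chosen options. We check the hypotheses of Theorem 4 for large $q$, noting that $D=\Theta(q)$.

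- Each class has degree $d\ge D/0.9$, each column has degree at most $D$, and all codegrees are $O(\log^2q)$. This gives (D1).
- By Lemma 7(1), each edge lies in $O(q)$ pair conflicts. This gives (D2) for $h=2$.
- Labelled columns are keys, so each belongs to at most one chosen option. By Lemma 6, quadrangle conflicts have size $h\in\{3,4\}$, each edge lies in $O(q^{h-1})$ of them, and any $j$ edges with $2\le j<h$ lie in $O(q^{h-j-1})$ of them. This gives (D3) and the rest of (D2).
- No two chosen options share a key. By Lemma 7(2) and (3), the quantities in (D4) and (D5) are $O(\log^2q)$.

Theorem 4 yields a selection without conflicts. By Lemma 5, every $K_4$ in its graph is collinear. By Lemma 2, this graph on $3\cdot7^{2a-1}$ vertices is 5-primitive. This proves Theorem 1(3) and completes the proof of Theorem 1. ∎
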